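\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\wpo}{\mathsf{WPO}}
\newcommand{\po}{\mathsf{PO}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tw}{\mathcal{T}W}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\rt}{\mathsf{RT}^2_{<\infty}}
\newcommand{\snk}{\mathsf{SNK}}
\newcommand{\Prod}{\mathsf{Prod}}
\newcommand{\Pow}{\mathsf{Pow}}
\newcommand{\IS}{\mathsf{I}\Sigma^0}
\newcommand{\BS}{\mathsf{B}\Sigma^0}
\newcommand{\N}{\mathbb N}

\title{The exact strength of strong normality}
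\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freund and Manca have linked strongly normal $\mathsf{WPO}$-dilators to normal functions on the ordinals and to $\Pi^1_1$-induction. The first link involves side conditions on the dilator, and the second one the base theory $\mathsf{ACA}_0$. We give unconditional forms of both results. First, we characterize the $\mathsf{WPO}$-dilators that induce a normal function, and we show that the support form of strong normality holds precisely if maximal order types are bounded by a normal function. Secondly, we determine the strength over $\mathsf{RCA}_0$ of the uniform Kruskal theorem for strongly normal $\mathsf{WPO}$-dilators. It is equivalent to $\Sigma^0_2$-induction if well partial orders are not closed under binary products, to closure under all finite powers if they are but arithmetical comprehension fails, and to $\Pi^1_1$-induction otherwise. It follows that the theorem is $\Pi^1_2$-conservative over $\Sigma^0_2$-induction, and that its $\Pi^1_1$-consequences in the presence of Ramsey's theorem for pairs are those of $\Sigma^0_3$-bounding.
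\end{abstract}

\keywords{Normal function, Maximal order type, Dilator, Uniform Kruskal theorem, Reverse mathematics, Well partial order}
\subjclass[2020]{03B30, 03F15, 03F35, 06A06}

\maketitle

\section{Introduction}

This paper is about transformations of well partial orders that behave like normal functions, and about the axioms that are needed to show that their fixed points are well partial orders again.

A partial order $X$ is a well partial order if it contains no bad sequence, i.\,e., no infinite sequence with $x_k\not\leq x_l$ for all $k<l$. Its maximal order type $o(X)$ is the largest ordinal that occurs as the type of a linear extension, which exists by a theorem of D.~de Jongh and R.~Parikh~\cite{dJP}. Familiar constructions of well partial orders, such as sequences and multisets, are instances of the $\wpo$-dilators of A.~Freund, M.~Rathjen and A.~Weiermann~\cite{FRW}, which adapt J.-Y.~Girard's dilators on linear orders~\cite{Gir81}. A normal $\wpo$-dilator $W$ generates a recursive data type $\tw$, and the uniform Kruskal theorem says that this is a well partial order. In the sense of reverse mathematics~\cite{Sim}, this theorem is equivalent to $\Pi^1_1$-comprehension. The proof in~\cite{FRW} uses the chain antichain principle, which P.~Uftring~\cite{Uft25} has since removed, so that the equivalence holds over $\rca_0$.

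Normality of $W$ does not make $\alpha\mapsto o(W(\alpha))$ a normal function, i.\,e., strictly increasing and continuous. Freund and D.~Manca~\cite{FM} have isolated a condition of strong normality that does. Their first main result is a converse for dilators that are Aczel-normal, flat and graph-like. Their second main result concerns the uniform Kruskal theorem for strongly normal $\wpo$-dilators, which we denote by $\snk$. They show that it is equivalent to $\Pi^1_1$-induction along $\N$, over the base theory $\aca_0$.

Our first aim is a characterization without side conditions. We work with a reformulation of strong normality that is mentioned in~\cite{FM} and makes sense for all dilators. We call it domination. In Section~\ref{sect:domination} we prove that an arbitrary $\wpo$-dilator $W$ is dominating precisely if there is a normal function $N$ with
\begin{equation*}
o(W(X))\leq N(o(X))\quad\text{for all well partial orders }X.
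\end{equation*}
We also determine for which $W$ the function $\alpha\mapsto o(W(\alpha))$ is normal. An example shows that the side conditions of Freund and Manca cannot simply be omitted.

Our second and principal aim is to find the strength of $\snk$ over $\rca_0$. Given Uftring's theorem, one might expect that the equivalence with $\Pi^1_1$-induction persists. This turns out to be false. The correct statement involves two closure properties:
\begin{itemize}[leftmargin=4em]
\item[$\Prod$:] if $X$ and $Y$ are well partial orders, then so is $X\times Y$;
\item[$\Pow$:] if $X$ is a well partial order, then so is $X^n$ for every $n\in\N$.
\end{itemize}
Here products are ordered componentwise. As shown by H.~Towsner~\cite{Tow}, $\Prod$ lies strictly between the ascending descending sequence principle $\mathsf{ADS}$ and the chain antichain principle $\mathsf{CAC}$. In Section~\ref{sect:kruskal} we show that $\rca_0$ proves
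\begin{equation*}
\snk\quad\Leftrightarrow\quad
\begin{cases}
\text{$\Sigma^0_2$-induction} & \text{if $\Prod$ fails},\\
\Pow & \text{if $\Prod$ holds but $\aca$ fails},\\
\text{$\Pi^1_1$-induction} & \text{if $\aca$ holds}.
\end{cases}
\end{equation*}
The same is true when $\snk$ is extended to all normal $\wpo$-dilators that are dominating. In Section~\ref{sect:conservativity} we deduce that $\rca_0+\snk$ has the same $\Pi^1_2$-theorems as $\rca_0$ with $\Sigma^0_2$-induction. If one adds $\mathsf{CAC}$ or Ramsey's theorem for pairs, with or without weak K\H{o}nig's lemma, the $\Pi^1_1$-theorems become those of $\Sigma^0_3$-bounding. Thus none of these principles can replace $\aca$ in the theorem of Freund and Manca.

Apart from~\cite{FM}, the closest earlier work is by Freund and Uftring~\cite{FU}. They show that normal $\wpo$-dilators are unary when $\mathsf{ADS}$ fails, and they infer conservativity results for other restrictions of the uniform Kruskal theorem. They also prove that $\wpo$-dilators are monotone and relate $\Pow$ to dilators with finite trace. We use all of these ideas. The observation that allows us to treat every model of $\rca_0$ is a second restriction on arities: when arithmetical comprehension fails, each normal $\wpo$-dilator has bounded arity.

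\section{Domination}\label{sect:domination}

In this section, we fix terminology and then characterize domination in terms of maximal order types.

A map between partial orders is a quasi embedding if it reflects the order, and an embedding if it preserves the order as well. Quasi embeddings are injective. They are the morphisms of the category $\po$ of partial orders. We write $X\sqcup Y$ for the disjoint union in which the two summands are incomparable. The following notions come from~\cite{FRW} and~\cite{FM}.

\begin{definition}
A $\po$-dilator is a functor $W:\po\to\po$ that preserves embeddings, together with finite sets $\supp(\sigma)\subseteq X$ for $\sigma\in W(X)$ such that
\begin{enumerate}[label=(\roman*)]
\item $\supp(W(f)(\sigma))=f[\supp(\sigma)]$ holds for every quasi embedding $f$,
\item if the range of an embedding $f$ contains $\supp(\tau)$, then the range of $W(f)$ contains $\tau$.
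\end{enumerate}
It is a $\wpo$-dilator if it preserves well partial orders. It is normal if $\sigma\leq\tau$ implies that each element of $\supp(\sigma)$ is $\leq$ some element of $\supp(\tau)$. It is Aczel-normal if it comes with a natural family of quasi embeddings $\mu_X:X\to W(X)$ such that $\mu_X(x)\leq\sigma$ holds precisely when $x$ is $\leq$ some element of $\supp(\sigma)$. An Aczel-normal dilator is strongly normal if $\sigma<\mu_X(y)$ holds whenever we have $x<y$ for all $x\in\supp(\sigma)$.
\end{definition}

The size of $\supp(\sigma)$ will be called the arity of $\sigma$. For a suborder $A\subseteq X$, conditions~(i) and~(ii) let us identify $W(A)$ with the suborder of all $\sigma\in W(X)$ with $\supp(\sigma)\subseteq A$. The next condition is displayed after Definition~2.8 of~\cite{FM}, where it has no name.

\begin{definition}
A $\po$-dilator $W$ is dominating at $X$ if all $\sigma,\tau\in W(X)$ satisfy
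\begin{equation*}
\text{some $y\in\supp(\tau)$ has $x<y$ for all $x\in\supp(\sigma)$}\quad\Rightarrow\quad\sigma<\tau.
\end{equation*}
We call $W$ dominating if this holds at all partial orders, and linearly dominating if it holds at all linear orders.
\end{definition}

The premise forces $\sigma\neq\tau$, so one may write $\sigma\leq\tau$ in the conclusion. Aczel-normal dilators are normal and satisfy $\supp(\mu_X(y))=\{y\}$, by Lemmas~2.5 and~2.6 of~\cite{FM}. As $y\in\supp(\tau)$ yields $\mu_X(y)\leq\tau$, an Aczel-normal dilator is strongly normal precisely if it is dominating. We will also need Proposition~2.1 of~\cite{FU}:

\begin{lemma}[$\rca_0$; Freund and Uftring]\label{lem:monotone}
Let $W$ be a $\wpo$-dilator. If quasi embeddings $f,g:X\to Y$ satisfy $f(x)\leq g(x)$ for all $x\in X$, then we have $W(f)(\sigma)\leq W(g)(\sigma)$ for all $\sigma\in W(X)$.
\end{lemma}

Let us collect some standard facts on maximal order types, which go back to~\cite{dJP}. With $L_X(x)=\{y\in X\,|\,x\not\leq y\}$, every well partial order satisfies
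\begin{equation}\label{eq:o}
o(X)=\sup\{o(L_X(x))+1\,|\,x\in X\}.
\end{equation}
A quasi embedding $X\to Y$ yields $o(X)\leq o(Y)$. Also, $o(X\sqcup Y)$ is the natural sum $o(X)\oplus o(Y)$, so that suborders satisfy $o(A\cup B)\leq o(A)\oplus o(B)$. By a principal ordinal we mean one of the form $\omega^\gamma$ with $\gamma>0$. Such an ordinal is closed under natural sums. With a $\wpo$-dilator $W$ we associate the weakly increasing functions
\begin{equation*}
F_W(\alpha):=o(W(\alpha)),\qquad G_W(\alpha):=\sup\{o(W(X))\,|\,o(X)\leq\alpha\},
\end{equation*}
where $X$ ranges over well partial orders. We first show that domination leads to continuity. For $F_W$, this follows the proof of Theorem~2.11 in~\cite{FM}.

\begin{proposition}\label{prop:continuous}
Let $W$ be a $\wpo$-dilator.
\begin{enumerate}[label=(\alph*)]
\item If $W$ is linearly dominating, then $F_W$ is continuous at every limit ordinal.
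\item If $W$ is dominating, then $G_W$ is continuous at every principal ordinal.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume that $W$ is dominating at a well partial order $X$. For $\sigma\in W(X)$, put
\begin{equation*}
X_\sigma:=\bigcup\{L_X(x)\cup\{x\}\,|\,x\in\supp(\sigma)\}.
\end{equation*}
Then $\sigma$ lies in $W(X_\sigma)$. Any $\tau\notin W(X_\sigma)$ has a support element outside $X_\sigma$. This element is strictly above all of $\supp(\sigma)$, which gives $\sigma<\tau$. So $L_{W(X)}(\sigma)$ coincides with $L_{W(X_\sigma)}(\sigma)$. Two applications of~\eqref{eq:o} yield
\begin{equation*}
o(W(X))\leq\sup\{o(W(X_\sigma))\,|\,\sigma\in W(X)\}.
\end{equation*}
If $X$ is a limit ordinal, each $X_\sigma$ is a smaller ordinal, which proves~(a). If we have $o(X)\leq\lambda$ for a principal $\lambda$, then~\eqref{eq:o} and closure under natural sums give $o(X_\sigma)<\lambda$, which proves~(b).
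\end{proof}

In the converse direction, the linear case is again modelled on~\cite{FM}. The partial case needs a different construction. A support element may be incomparable with the one that we wish to move, and a well partial order of type $\lambda$ has no element that is incomparable with a whole chain of type $\lambda$. We therefore use countably many copies of such elements.

\begin{proposition}\label{prop:jump}
Let $W$ be a $\wpo$-dilator.
\begin{enumerate}[label=(\alph*)]
\item If $W$ is not linearly dominating, then $F_W(\lambda)>\lambda$ holds for every limit $\lambda$.
\item If $W$ is not dominating, then $G_W(\lambda)>\lambda$ holds for every principal $\lambda>\omega$ of countable cofinality.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $\sigma\not\leq\tau$ in $W(Z)$ and $y\in\supp(\tau)$ such that $x<y$ holds for all $x$ in $a:=\supp(\sigma)$. We may assume $Z=a\cup\supp(\tau)$.

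We begin with~(b). Put $b:=Z\setminus(a\cup\{y\})$ and fix a strictly increasing sequence $(\lambda_n)$ with supremum $\lambda$. Let $X$ be the union of disjoint copies of the sets $a$, $b\times\omega$ and $\lambda$. Its strict inequalities are those of the ordinal $\lambda$ together with
\begin{alignat*}{2}
x&<\beta&&\text{for $x\in a$ and $\beta<\lambda$},\\
(z,m)&<(z,n)\qquad&&\text{for $z\in b$ and $m<n$},\\
(z,n)&<\beta&&\text{for $z\in b$ and $\lambda_n\leq\beta<\lambda$}.
\end{alignat*}
This is a partial order. It is a finite union of well orders and hence a well partial order. Each set $L_X(u)$ is contained in $a\cup(b\times\omega)\cup\beta$ for some $\beta<\lambda$. Since $\lambda\geq\omega^2$ is principal, we get $o(L_X(u))<\lambda$ and thus $o(X)\leq\lambda$.

For $\beta<\lambda_n$, define $q_{n,\beta}:Z\to X$ as the identity on $a$, with $q_{n,\beta}(z)=(z,n)$ for $z\in b$ and $q_{n,\beta}(y)=\beta$. The only strict inequalities in its range are $x<\beta$ for $x\in a$, so it is a quasi embedding. As $\sigma$ lies in $W(a)$, the element $\sigma^*:=W(q_{n,\beta})(\sigma)$ is independent of $n$ and $\beta$. Put $\tau_{n,\beta}:=W(q_{n,\beta})(\tau)$. Since $W(q_{n,\beta})$ reflects the order, we have $\sigma^*\not\leq\tau_{n,\beta}$. For fixed $n$, the map $\beta\mapsto\tau_{n,\beta}$ is weakly increasing by Lemma~\ref{lem:monotone}. It is injective because the supports are distinct. Hence $L_{W(X)}(\sigma^*)$ contains a chain of type $\lambda_n$ for every $n$. By~\eqref{eq:o} we obtain $o(W(X))>\lambda$.

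For~(a), the order $Z$ can be taken to be linear, say $Z=\{0,\ldots,n\}$. Its maximum lies in $\supp(\tau)\setminus a$. For $n\leq\beta<\lambda$, let $q_\beta:Z\to\lambda$ send $n$ to $\beta$ and fix all other points. As before, $\sigma^*:=W(q_\beta)(\sigma)$ is independent of $\beta$, and the elements $W(q_\beta)(\tau)$ form a chain of type $\lambda$ in $L_{W(\lambda)}(\sigma^*)$.
\end{proof}

The two propositions combine into our first main result.

\begin{theorem}\label{thm:characterization}
For any $\wpo$-dilator $W$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item The dilator $W$ is dominating.
\item The function $G_W$ is continuous at all principal ordinals.
\item There is a normal function $N$ such that $o(W(X))\leq N(o(X))$ holds for all well partial orders $X$.
\end{enumerate}
Furthermore, $F_W$ is continuous precisely if $W$ is linearly dominating. It is normal precisely if, in addition, $W$ has an element of arity one.
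\end{theorem}
\begin{proof}
Proposition~\ref{prop:continuous} shows that (i) implies~(ii). Given~(ii), let $N$ be the normal function with $N(0)=G_W(1)$ and $N(\gamma+1)=\max\{N(\gamma)+1,G_W(\omega^{\gamma+1})\}$. By induction we get $G_W(\omega^\gamma)\leq N(\gamma)$, using~(ii) at limit stages. Now (iii) follows from $\gamma\leq\omega^\gamma$. Given~(iii), put $\lambda_0=\omega$ and $\lambda_{n+1}=N(\lambda_n)\cdot 2$. Then $\lambda=\sup_n\lambda_n>\omega$ is principal, has countable cofinality and satisfies $G_W(\lambda)\leq N(\lambda)=\lambda$. So (i) holds by Proposition~\ref{prop:jump}.

If $F_W$ is continuous, the same recursion bounds it by a normal function. We thus find a limit $\lambda$ with $F_W(\lambda)\leq\lambda$, so that $W$ is linearly dominating by Proposition~\ref{prop:jump}. The converse is part of Proposition~\ref{prop:continuous}. Finally, let $W$ be linearly dominating. If no element has arity one, we have $W(0)=W(1)$, and $F_W$ is not normal. Otherwise, each $\alpha$ admits a $\tau\in W(\alpha+1)$ with support $\{\alpha\}$. It lies strictly above all of $W(\alpha)$, so that~\eqref{eq:o} gives $F_W(\alpha)<F_W(\alpha+1)$.
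\end{proof}

In many examples, $o(W(X))$ is determined by $o(X)$. The assumptions of flatness and graph-likeness from Corollary~2.14 of~\cite{FM} are then unnecessary:

\begin{corollary}
An Aczel-normal $\wpo$-dilator $W$ is strongly normal precisely if $G_W$ is bounded by a normal function. If $o(W(X))$ depends on $o(X)$ only, this holds precisely if $F_W$ is normal.
\end{corollary}
\begin{proof}
The first claim is immediate by the theorem. For the second, note that we have $G_W=F_W$ and that $\mu_1(0)$ has arity one.
\end{proof}

The next example shows that one cannot replace $G_W$ by $F_W$ in general, and that statement~(ii) of the theorem does not extend to all limit ordinals.

\begin{example}
Let $V(X)$ consist of $X$ and the ordered pairs of incomparable elements of $X$, with the evident supports and action on morphisms. Pairs are compared componentwise. An element of $X$ is below a pair if it is $\leq$ one of its components, and no pair is below an element of $X$. This is an Aczel-normal $\wpo$-dilator, with the inclusions as $\mu_X$. It is not dominating, since a pair is not below a common upper bound of its components. Nevertheless, $F_V$ is the identity.

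Let $V^*$ arise from $V$ by adding all inequalities that domination demands. By Lemma~3.7 of~\cite{FM}, this is a strongly normal $\wpo$-dilator. The order $\omega\sqcup\omega$ has type $\omega\cdot2$, and $V^*(\omega\sqcup\omega)$ contains two incomparable copies of $\omega\times\omega$. Hence we have $G_{V^*}(\omega\cdot2)\geq\omega^2\cdot2$. Now assume $o(X)<\omega\cdot2$. By considering a maximal linear extension, we find a cofinite $Y\subseteq X$ with $o(Y)\leq\omega$, so that all sets $L_Y(y)$ are finite. The pairs from $Y$ then form an order of type at most $\omega$, by~\eqref{eq:o}. The rest of $V(X)$ is covered by finitely many copies of suborders of $X$. We get $o(V^*(X))\leq o(V(X))<\omega^2$, so that $G_{V^*}$ is discontinuous at $\omega\cdot2$.
\end{example}

\section{Domination and the uniform Kruskal theorem}\label{sect:kruskal}

In this section, we determine the strength of $\snk$ over $\rca_0$. We first bound the arities of normal $\wpo$-dilators in terms of the available axioms. We then prove the Kruskal theorem in each of the resulting cases, and finally we give the reversals.

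Dilators are coded as in~\cite{FRW}. One fixes a collection $\po_0$ of representatives for the finite partial orders. Each $\sigma\in W(X)$ then has a computable normal form $\sigma=W(e)(\rho)$, where $e:a\to X$ is an embedding with $a\in\po_0$ and range $\supp(\sigma)$, and where $\rho\in W(a)$ has support $a$. We identify the elements of each $a\in\po_0$ with the numbers below its size. For a normal $\po$-dilator $W$, Section~3 of~\cite{FRW} constructs in $\rca_0$ a partial order $\tw$, a bijection $\kappa:W(\tw)\to\tw$ and a height function $h:\tw\to\N$ such that
\begin{gather*}
\kappa(\sigma)\leq\kappa(\tau)\quad\Leftrightarrow\quad\sigma\leq\tau\text{ or }\kappa(\sigma)\leq y\text{ for some }y\in\supp(\tau),\\
h(\kappa(\sigma))=\max(\{0\}\cup\{h(x)+1\,|\,x\in\supp(\sigma)\}).
\end{gather*}
Thus $\snk$ is the statement that $\tw$ is a well partial order for every strongly normal $\wpo$-dilator $W$.

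We write $\IS_n$ and $\BS_n$ for $\Sigma^0_n$-induction and $\Sigma^0_n$-bounding, with set parameters (see~\cite{HP}). Finite means bounded. In $\rca_0$, finite orders are well partial orders, and so are unions of two well partial orders. For unions of arbitrary finite families one uses the infinite pigeonhole principle, which follows from $\IS_2$. Since $X\times Y$ embeds into $(X\sqcup Y)^2$, the principle $\Pow$ implies $\Prod$. It follows from Ramsey's theorem $\rt$ for pairs and arbitrarily many colours, and hence from $\aca$: given a bad sequence in $X^n$, colour each pair of indices by a coordinate at which the inequality fails.

Part~(a) of the following sharpens Lemma~3.2 of~\cite{FU}, with essentially the same proof. Part~(b) is related to the fact that arithmetical comprehension is needed to show that the finite subsets of a well quasi order form a well quasi order (see~\cite{FHMSV}).

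\begin{proposition}[$\rca_0$]\label{prop:arity}
Let $W$ be a normal $\wpo$-dilator.
\begin{enumerate}[label=(\alph*)]
\item If $W$ has an element of arity at least two, then $\Prod$ holds.
\item If $W$ has elements of arbitrarily large arity, then $\aca$ holds.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $\rho\in W(a)$ has support $a$, and that $A\subseteq X$ is an antichain of the same size as $a$. Any injection $q:a\to X$ with range $A$ is a quasi embedding. So we can compute an element $W(q)(\rho)\in W(X)$ with support $A$.

(a) Let $r\geq2$ be an arity of $W$, and let $C$ be an antichain of size $r-2$. Given well partial orders $X,Y$ and a sequence of pairs $(x_k,y_k)\in X\times Y$, choose $\sigma_k$ in $W(X\sqcup Y\sqcup C)$ with support $\{x_k,y_k\}\cup C$. As $W$ is a $\wpo$-dilator, there are $k<l$ with $\sigma_k\leq\sigma_l$. Normality yields $x_k\leq x_l$ and $y_k\leq y_l$.

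(b) For a linear order $\alpha$, let $2^\alpha$ consist of the finite strictly descending sequences in $\alpha$. They are ordered lexicographically, with proper initial segments counted as smaller. By Girard~\cite{Gir87} and Hirst~\cite{Hir}, $\aca$ follows if $2^\alpha$ is a well order for every well order $\alpha$. So let $\alpha$ be a well order, and consider elements $s_k=\langle\beta_{k,i}\,|\,i<n_k\rangle$ of $2^\alpha$ for $k\in\N$. By~(a),
\begin{equation*}
X:=(\N\times\alpha)\sqcup(\N\times\N)
\end{equation*}
is a well partial order. The set $A_k:=\{(i,\beta_{k,i})\,|\,i<n_k\}$ is an antichain in the first summand. Search for an arity $r_k\geq n_k$ of $W$, and let $B_k$ be the antichain $\{(i,r_k-i)\,|\,i<r_k-n_k\}$ in the second summand. Choose $\sigma_k\in W(X)$ with support $A_k\cup B_k$. Again we find $k<l$ with $\sigma_k\leq\sigma_l$. By normality, each $i<n_k$ admits a $j$ with $i\leq j<n_l$ and
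\begin{equation*}
\beta_{k,i}\leq\beta_{l,j}\leq\beta_{l,i}.
\end{equation*}
This gives $n_k\leq n_l$ and $s_k\leq s_l$. So the given sequence is not descending.
\end{proof}

We now turn to fixed points. Part~(a) of the next lemma is Lemma~3.3 of~\cite{FM}, freed from Aczel-normality. For $A\subseteq\tw$ we put $A^+:=\{\kappa(\sigma)\,|\,\supp(\sigma)\subseteq A\}$.

\begin{lemma}[$\rca_0$]\label{lem:height}
Let $W$ be a normal $\po$-dilator that is dominating.
\begin{enumerate}[label=(\alph*)]
\item If $h(s)<h(t)$, then $s<t$. Hence heights weakly decrease along any bad sequence in $\tw$.
\item The map $\kappa$ is an order isomorphism. Hence $A^+$ is isomorphic to $W(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For~(a) we use induction on $h(t)$. Write $s=\kappa(\sigma)$ and $t=\kappa(\tau)$, and pick $y\in\supp(\tau)$ with $h(y)=h(t)-1$. Each $x\in\supp(\sigma)$ has $h(x)<h(s)\leq h(y)$ and thus $x<y$. Domination gives $\sigma<\tau$ and hence $s<t$. For~(b), we need to show that $\kappa(\sigma)\leq y\in\supp(\tau)$ entails $\sigma\leq\tau$. By~(a), all $x\in\supp(\sigma)$ satisfy $x<\kappa(\sigma)\leq y$, so that domination applies once more.
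\end{proof}

The following provides the three upper bounds. The argument for~(c) is the one from Proposition~3.4 of~\cite{FM}, while~(b) builds on Proposition~2.2 of~\cite{FU}.

\begin{proposition}[$\rca_0+\IS_2$]\label{prop:upper}
Let $W$ be a normal $\wpo$-dilator that is dominating. Then $\tw$ is a well partial order in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item All elements of $W$ have arity at most one.
\item The arities of $W$ are bounded and $\Pow$ holds.
\item Induction along $\N$ holds for all $\Pi^1_1$-formulas.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume that $s_0,s_1,\ldots$ is bad in $\tw$. By Lemma~\ref{lem:height}, we may drop finitely many terms to ensure that all $s_k$ have the same height $n$.

(a) Put $s_k^n:=s_k$. For $i<n$, let $s_k^i$ be the unique element in the support of $\kappa^{-1}(s_k^{i+1})$, which has height $i$. By domination, $s_k^i<s_l^i$ entails $s_k^{i+1}<s_l^{i+1}$ and eventually $s_k<s_l$. So we have $s_k^i\not<s_l^i$ for all $k<l$ and $i\leq n$.

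We use $\Sigma^0_2$-induction on $i\leq n$ to show that $k\mapsto s_k^i$ has finitely many values. There is a finite $A\subseteq\tw$ such that all these values lie in $A^+$. Indeed, we take $A=\emptyset$ for $i=0$ and invoke the induction hypothesis otherwise. If there were infinitely many values, their first occurrences would form a bad sequence in $A^+$. This is impossible, as $A^+\cong W(A)$ is a well partial order. The case $i=n$ now yields $s_k=s_l$ for some $k<l$, against the assumption.

(b) Let $r$ bound the arities. Define $Q$ as the disjoint union of a single point $*$ and the orders $W(a)$ for all $a\in\po_0$ of size at most $r$. This is a finite union of well partial orders, and hence a well partial order. Write each $s\in\tw$ as $\kappa(W(e_s)(\rho_s))$ for a normal form with $e_s:a_s\to\tw$ and $\rho_s\in W(a_s)$. For finite sequences $p$ of numbers below $r$, define $\ell_s(p)\in Q$ recursively by
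\begin{equation*}
\ell_s(\langle\rangle):=(a_s,\rho_s),\qquad
\ell_s(\langle i\rangle^\frown p):=\begin{cases}\ell_{e_s(i)}(p)&\text{if }i\in a_s,\\ *&\text{otherwise.}\end{cases}
\end{equation*}
We show by $\Pi^0_1$-induction on $m$ that $s\leq t$ holds if $s,t$ have height at most $m$ and we have $\ell_s(p)\leq\ell_t(p)$ for all $p$ of length at most $m$. The empty sequence gives $a_s=a_t$ and $\rho_s\leq\rho_t$. All $i\in a_s$ satisfy $e_s(i)\leq e_t(i)$ by the induction hypothesis (for $m=0$ the set $a_s$ is empty). Since $W(e_s)$ is an embedding, Lemma~\ref{lem:monotone} yields
\begin{equation*}
W(e_s)(\rho_s)\leq W(e_s)(\rho_t)\leq W(e_t)(\rho_t),
\end{equation*}
and $s\leq t$ follows. Thus the $s_k$ induce a bad sequence in $Q^M$, where $M$ is the number of sequences $p$ of length at most $n$. This contradicts $\Pow$.

(c) The sets $T_m:=\{s\in\tw\,|\,h(s)<m\}$ satisfy $T_0=\emptyset$ and $T_{m+1}=T_m^+\cong W(T_m)$. By $\Pi^1_1$-induction they are all well partial orders, but $T_{n+1}$ contains the $s_k$.
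\end{proof}

For the first reversal we use a variant of Uftring's result~\cite{Uft23} that $\IS_2$ holds if $\alpha\mapsto\alpha^\omega$ preserves well orders. As in~\cite{Uft25}, we have to work with special well orders, since the infinite pigeonhole principle is not yet available to show that we have a $\wpo$-dilator.

\begin{lemma}[$\rca_0$]\label{lem:Z}
If $\IS_2$ fails, there are a number $b$ and a linear order $Z$ with a least element such that
\begin{enumerate}[label=(\alph*)]
\item every infinite sequence in $Z$ has weakly increasing subsequences of all finite lengths,
\item the lexicographic order on $Z^{b+1}$ has an infinite descending sequence.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a $\Sigma^0_2$-formula $\varphi$ with $\varphi(0)$ and $\forall i\,(\varphi(i)\to\varphi(i+1))$ but $\neg\varphi(b)$. There is a sequence of sets $E_i$ such that $\varphi(i)$ holds precisely when $E_i$ is finite. Let $d(s)$ be the least $i<b$ with $s\in E_i$, and put $d(s)=b$ if there is none. We claim that
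\begin{equation}\label{eq:liminf}
\text{if $d(s)\geq i$ for almost all $s$, then $d(s)=i$ for only finitely many $s$.}
\end{equation}
Indeed, the premise gives $i\leq b$, and either $i=0$ or $E_{i-1}$ is finite. In both cases we get $\varphi(i)$. So we have $i<b$ and $E_i$ is finite, which proves the claim.

Let $v(s)$ be the least $v\leq s$ such that $d(t)\geq d(s)$ holds for all $t\in[v,s]$. Define a linear order $\prec$ on $\N$ by comparing the triples $(v(s),d(s),-s)$ lexicographically. Every element has only finitely many $\prec$-predecessors. To see this, it suffices to show that any $V$ admits only finitely many $s$ with $v(s)\leq V$. Let $i=d(t)$ with $t\geq V$ be the least value of $d$ on $[V,\infty)$. If we have $s\geq t$ and $v(s)\leq V$, we get $d(s)\leq d(t)$ and hence $d(s)=i$. We conclude by~\eqref{eq:liminf}.

Let $Z$ extend $(\N,\prec)$ by a new least element and a new greatest element $\top$. For a sequence with finitely many values, (a) holds by the finite pigeonhole principle. In a sequence with infinitely many values, each entry from $\N$ is followed by a $\prec$-larger entry from $\N$, so that (a) holds as well.

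For $i\leq b$, let $z_i(s)$ be the largest $t\leq s$ such that we have $d(t)=i$ and $d\geq i$ on all of $[t,s]$. If there is no such $t$, put $z_i(s):=\top$. Given $s$, consider $i=d(s+1)$. We have $z_j(s+1)=z_j(s)$ for $j<i$, as well as $z_i(s+1)=s+1$. If $t=z_i(s)$ is not $\top$, we get $d(t)=d(s+1)$ and $v(t)=v(s+1)$, so that $s+1\prec t$. In any case, $z_i(s+1)$ lies below $z_i(s)$. Hence the tuples $\langle z_0(s),\ldots,z_b(s)\rangle$ witness~(b).
\end{proof}

By~(a), the order $Z$ is well founded, while the sequence in~(b) is bad for the product order. This recovers the fact, noted in~\cite{FU}, that $\Pow$ implies $\IS_2$.

\begin{proposition}[$\rca_0$]\label{prop:ISigma2}
The principle $\snk$ implies $\IS_2$.
\end{proposition}
\begin{proof}
Otherwise, take $Z$ and $b$ from Lemma~\ref{lem:Z}. Let $W(X)$ consist of a least element $\star$ with empty support and the pairs $(x,z)\in X\times Z$ with support $\{x\}$. We declare
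\begin{equation*}
(x,z)\leq(x',z')\quad\Leftrightarrow\quad x<x'\text{ or }(x=x'\text{ and }z\leq z').
\end{equation*}
Quasi embeddings act on the first component. This is a $\po$-dilator. It is strongly normal with $\mu_X(x)=(x,\min Z)$.

To see that $W$ is a $\wpo$-dilator, assume that $X$ is a well partial order and that we have a bad sequence in $W(X)$. It cannot contain $\star$, so it consists of pairs $(x_k,z_k)$. If the $x_k$ take infinitely many values, the first occurrences of these values form a bad sequence in $X$. Hence all $x_k$ have code below some $m$. Choose $m+1$ indices along which $z_k$ is weakly increasing. For two of them, the $x_k$ coincide. This contradicts badness.

By $\snk$ we learn that $\tw$ is a well partial order. Define a map $j$ on finite sequences in $Z$ by $j(\langle\rangle)=\kappa(\star)$ and $j(u^\frown\langle z\rangle)=\kappa((j(u),z))$. Since $\kappa$ is an isomorphism by Lemma~\ref{lem:height}, induction on $n$ shows that $j$ embeds the lexicographic order on $Z^n$ into $\tw$. This contradicts Lemma~\ref{lem:Z}(b).
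\end{proof}

In the second reversal, we need to keep domination from creating unwanted inequalities. This is achieved by trees in which all leaves have the same depth and carry labels from incomparable orders.

\begin{proposition}[$\rca_0$]\label{prop:Pow}
The principles $\snk$ and $\Prod$ together imply $\Pow$.
\end{proposition}
\begin{proof}
Fix a non-empty well partial order $Y$ and a number $n$. Let $B=\{0,1\}^n$ be ordered as an antichain. By $\Prod$, the order $C:=Y\times B$ is a well partial order. Let $W(X)$ consist of the elements of $C$, which have empty support, and of the antichains $\sigma\subseteq X$ of size one or two, with $\supp(\sigma)=\sigma$. We keep the order on $C$ and place $C$ below all antichains. For antichains, we declare that $\sigma\leq\tau$ holds if each element of $\sigma$ is $\leq$ some element of $\tau$. Quasi embeddings fix $C$ and send antichains to their images, which are antichains again. We obtain a $\po$-dilator, which is strongly normal with $\mu_X(x)=\{x\}$. If we list each antichain as a pair, repeating the entry of a singleton, we get a quasi embedding of the antichains into $X\times X$. So $W$ is a $\wpo$-dilator by $\Prod$, and $\tw$ is a well partial order by $\snk$.

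For $z:B\to Y$ and binary sequences $p$ of length at most $n$, we put
\begin{equation*}
t_p(z):=\begin{cases}
\kappa((z(p),p))&\text{if $p$ has length $n$},\\
\kappa(\{t_{p0}(z),t_{p1}(z)\})&\text{otherwise}.
\end{cases}
\end{equation*}
By downward $\Pi^0_1$-induction on the common length of $p$ and $q$, we show that these terms are defined and that
\begin{equation*}
t_p(z)\leq t_q(z')\quad\Rightarrow\quad p=q\text{ and }z(u)\leq z'(u)\text{ for all $u\in B$ that extend $p$}.
\end{equation*}
For length $n$, this holds because $\kappa$ is an isomorphism. In the step, the induction hypothesis shows that $t_{p0}(z)$ and $t_{p1}(z)$ are incomparable, so that $t_p(z)$ is defined. If we have $t_p(z)\leq t_q(z')$, then each $i<2$ admits a $j<2$ with $t_{pi}(z)\leq t_{qj}(z')$, again since $\kappa$ is an isomorphism. The induction hypothesis gives $pi=qj$ and the required inequalities for all $u$ that extend $pi$.

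It follows that $z\mapsto t_{\langle\rangle}(z)$ is a quasi embedding of $Y^{2^n}$ into $\tw$. Hence $Y^{2^n}$ is a well partial order, and so is $Y^n$, which embeds into it.
\end{proof}

All ingredients for our second main result are now in place.

\begin{theorem}\label{thm:main}
The following are equivalent over $\rca_0$:
\begin{enumerate}[label=(\roman*)]
\item The order $\tw$ is a well partial order for every strongly normal $\wpo$-dilator~$W$.
\item The order $\tw$ is a well partial order for every normal $\wpo$-dilator $W$ that is dominating.
\item We have $\IS_2$; if $\Prod$ holds, then so does $\Pow$; and if $\aca$ holds, then so does $\Pi^1_1$-induction along $\N$.
\end{enumerate}
\end{theorem}
\begin{proof}
Strongly normal dilators are normal and dominating, so (ii) implies~(i). Assume~(i). The first two parts of~(iii) hold by Propositions~\ref{prop:ISigma2} and~\ref{prop:Pow}. The third part is due to Freund and Manca, who derive $\Pi^1_1$-induction from~(i) over $\aca$ in Theorem~3.9 of~\cite{FM}.

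Finally, assume~(iii) and consider $W$ as in~(ii). If $\Prod$ fails, all arities are at most one by Proposition~\ref{prop:arity}(a), so that Proposition~\ref{prop:upper}(a) applies. If $\Prod$ holds but $\aca$ fails, we have $\Pow$, and the arities are bounded by Proposition~\ref{prop:arity}(b). Then Proposition~\ref{prop:upper}(b) applies. If $\aca$ holds, we conclude by Proposition~\ref{prop:upper}(c).
\end{proof}

Since $\aca$ implies $\Pow$, which implies both $\Prod$ and $\IS_2$, the theorem amounts to the case distinction that was displayed in the introduction.

\section{Conservativity}\label{sect:conservativity}

In this section, we use Theorem~\ref{thm:main} to compute the first-order strength of $\snk$ over the usual base theories below $\aca$.

We need a lower bound for $\Pow$. Towsner and Yokoyama~\cite{TY} have obtained the same bound for a closely related principle, the version of $\mathsf{ADS}$ with arbitrarily many colours. We give a direct proof for our setting.

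\begin{lemma}[$\rca_0$]\label{lem:BSigma3}
The principle $\Pow$ implies $\BS_3$.
\end{lemma}
\begin{proof}
As we have seen, $\IS_2$ is available. If $\BS_3$ fails, there are a number $n$ and a bounded formula $\chi$ such that each $i<n$ has a witness $x$ with $\forall y\exists w\,\chi(i,x,y,w)$, while no $u$ bounds witnesses for all $i<n$. By $\BS_2$, every $u$ admits a pair $(i,y_0)$ with $i<n$ such that
\begin{equation*}
\forall x\leq u\,\exists y<y_0\,\forall w<s\,\neg\chi(i,x,y,w)
\end{equation*}
holds for all $s$. For given $s$, let $f_s(u)$ be the first component of the least pair with this property. Then $f(u)=\lim_sf_s(u)$ exists, and $i=f(u)$ has no witness $x\leq u$. Thus each fibre $f^{-1}(i)$ is bounded.

Say that $u$ acts at a stage $s>u$ if we have $s=u+1$ or $f_s(u)\neq f_{s-1}(u)$. For $x<y$, let $m(x,y)\leq x$ be the least number that acts at some stage in $(x,y]$, and put
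\begin{equation*}
c(x,y):=f_y(m(x,y)).
\end{equation*}
For $x<y<z$, the number $u=m(x,z)$ is the minimum of $m(x,y)$ and $m(y,z)$. If it is equal to $m(y,z)$, we get $c(x,z)=c(y,z)$. Otherwise it is equal to $m(x,y)$ and does not act in $(y,z]$, so that we get $c(x,z)=c(x,y)$. For each $i<n$, it follows that
\begin{equation*}
x\leq_iy\quad:\Leftrightarrow\quad x=y\text{ or }(x<y\text{ and }c(x,y)\neq i)
\end{equation*}
defines a partial order on $\N$.

A bad sequence for $\leq_i$ would have a subsequence $x_0<x_1<\ldots$ with $c(x_k,x_l)=i$ for all $k<l$. By $\BS_2$, we can pick $k$ so large that no element of $f^{-1}(i)$ acts after stage $x_k$. Let $u$ be the least number that does act after this stage. For large $l$ we have $m(x_k,x_l)=u$ and $c(x_k,x_l)=f(u)\neq i$, a contradiction. Hence the disjoint union $Q$ of the orders $(\N,\leq_i)$ is a well partial order. However, the tuples $\langle(i,x)\,|\,i<n\rangle$ for $x=0,1,\ldots$ form a bad sequence in $Q^n$, since the inequality between those for $x<y$ fails in coordinate $c(x,y)$.
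\end{proof}

Part~(a) of the following uses models in which $\mathsf{ADS}$ fails, as in Section~3 of~\cite{FU}. Part~(b) relies on the theorem of Slaman and Yokoyama~\cite{SY} that $\wkl+\rt$ is $\Pi^1_1$-conservative over $\rca_0+\BS_3$.

\begin{theorem}\label{thm:conservative}
\begin{enumerate}[label=(\alph*)]
\item The theories $\rca_0+\snk$ and $\rca_0+\IS_2$ prove the same $\Pi^1_2$-sentences.
\item Let $\mathsf T$ be a theory that proves $\rca_0+\Prod$ and is provable in $\wkl+\rt$. Then $\mathsf T+\snk$ and $\rca_0+\BS_3$ prove the same $\Pi^1_1$-sentences.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) One inclusion holds by Proposition~\ref{prop:ISigma2}. For the other, take a model of $\rca_0+\IS_2$ and a set $A$ in it such that $\forall Y\,\neg\theta(A,Y)$ holds, where $\theta$ is arithmetical. The submodel of sets that are $\Delta^0_1$ in $A$ has the same properties. By Theorem~\ref{thm:main}, it satisfies $\snk$ if it refutes $\Prod$. Now $\Prod$ implies $\mathsf{ADS}$: if an infinite linear order and its reverse were both well founded, their product would contain a bad sequence on the diagonal. In turn, $\mathsf{ADS}$ implies the cohesive principle~\cite{HS}, which says that any sequence of sets $R_e$ admits an infinite set that is, for each $e$, almost contained in $R_e$ or in its complement.

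The cohesive principle fails in our submodel, by a standard argument. Given an index $e$, put $t_0=0$. Let $t_{j+1}$ be the first stage $s$ by which an element of $[t_j,s)$ has entered the $e$-th set that is enumerable in $A$. Let $R_e$ be the union of the intervals $[t_j,t_{j+1})$ for even $j$, where an undefined $t_{j+1}$ counts as $\infty$. The sequence of these sets is computable in $A$. Any infinite set in the submodel has some index $e$, and then it meets both $R_e$ and its complement infinitely often.

(b) One inclusion holds by Proposition~\ref{prop:Pow} and Lemma~\ref{lem:BSigma3}. For the other, assume that $\rca_0+\BS_3$ does not prove $\forall X\,\theta(X)$, where $\theta$ is arithmetical. In first-order arithmetic with a predicate $A$, the theory given by $\Sigma_3(A)$-bounding and $\neg\theta(A)$ is then consistent. It is finitely axiomatizable, and full induction proves reflection for pure logic (see~\cite{HP}). By G\"odel's second incompleteness theorem, this theory must therefore fail to prove some instance $I(A)$ of induction. If we take a countermodel and equip it with the sets that are $\Delta^0_1$ in $A$, we see that
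\begin{equation*}
\exists X\,(\neg\theta(X)\land\neg I(X))
\end{equation*}
is consistent with $\rca_0+\BS_3$. By the theorem of Slaman and Yokoyama, this sentence holds in some model of $\wkl+\rt$. The latter satisfies $\Pow$. It refutes $\aca$, since an instance of arithmetical induction fails. By Theorem~\ref{thm:main}, it is a model of $\mathsf T+\snk$, in which $\forall X\,\theta(X)$ is false.
\end{proof}

Part~(b) applies to $\rca_0+\mathsf{CAC}$, to $\rca_0+\mathsf{RT}^2_2$ and to their extensions by weak K\H{o}nig's lemma. Since $\BS_3$ does not imply $\IS_3$ (see~\cite{HP}), we learn that $\wkl+\rt+\snk$ does not even prove $\Sigma^0_3$-induction. We also see that the middle clause of Theorem~\ref{thm:main}(iii) is not redundant. Indeed, $\rca_0+\mathsf{RT}^2_2+\IS_2$ is $\Pi^1_1$-conservative over $\rca_0+\IS_2$, as shown by Cholak, Jockusch and Slaman~\cite{CJS}. It thus has a model in which $\BS_3$ fails. There the first and third clause hold, while $\Prod$ is true and $\Pow$ is false.

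\end{document}
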